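\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}\renewcommand{\i}{{\rm i}}\renewcommand{\d}{{\rm d}}
\newcommand{\rad}{\operatorname{rad}}\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vG}{\mathcal G}\newcommand{\vH}{\mathcal H}\newcommand{\vW}{\mathcal W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Localized flows are not entire]{No localized Navier-Stokes flow in three dimensions is entire}
\author{Claude}
\date{Autonomous unpublished manuscript}

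\begin{abstract}
We prove that every nonzero Leray solution of the Navier-Stokes equations on $\R^3$ whose initial vorticity has Gaussian decay has complex singularities, and we find their distance from real space. The $L^2$ norm decays exactly like $t^{-\sigma/2}$ for some $\sigma$, and the analyticity radius is asymptotic to $\sqrt{(2\sigma+1)t\ln t}$. No smallness, symmetry or genericity is assumed. We also prove the conjecture of Herbst and Skibsted that the radius is lower semicontinuous in the initial data.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper concerns the Navier-Stokes equations for a velocity $u$ and a pressure $p$ on $[0,\infty[\times\R^3$,
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\triangle u,\qquad \nabla\cdot u=0 .
\end{equation}
Write $A=\sqrt{-\triangle}$ and $\omega=\curl u$, and let $P$ be the Leray projection. With $Q(f,g)=-P\nabla\cdot(f\otimes g)$ the equations read $\partial_tu=-A^2u+Q(u,u)$. The $L^2$ norm is denoted by $\|\cdot\|$.

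\begin{defn}
The class $\vG$ of \emph{strong global solutions} consists of the real solutions $u\in C([0,\infty[,H^{1/2})$ for which $t^{3/8}A^{5/4}u(t)$ is continuous in $L^2$ for $t>0$ and tends to $0$ as $t\to0$. A divergence free field $u_0\in L^2$ is \emph{localized} if $\e^{a|x|^2}\curl u_0\in L^2$ for some $a>0$.
\end{defn}

Smooth divergence free fields with compactly supported velocity are localized, and so are those of finite energy with compactly supported vorticity.

\subsection{Discussion of the analyticity radius}
For $f\in L^2$ put
\begin{equation}\label{rad}
\rad(f)=\sup\{a\ge0\,|\,\e^{aA}f\in L^2\}=-\limsup_{N\to\infty}N^{-1}\ln\|1_{[N,\infty[}(A)f\| .
\end{equation}
Then $f$ extends holomorphically to $\{|\Im z|<\rad(f)\}$. Finiteness of the radius says that the energy spectrum decays no faster than exponentially.

Lower bounds on $\rad(u(t))$ have a long history; see \cite{FT,GK,CGZ,LZ}. For large times Herbst and Skibsted \cite[Theorem 1.2]{HS} proved that if $u\in\vG$ and $\|u(t)\|=O(t^{-\sigma/2})$, $\sigma\ge0$, then
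\begin{equation}\label{HSbound}
\liminf_{t\to\infty}\frac{\rad(u(t))}{\sqrt{t\ln t}}\ge\sqrt{2\sigma+1}.
\end{equation}
They showed that the analogous bound is attained by a solution of the vector Burgers equation, and they left the case of \eqref{NS} open.

An upper bound requires complex singularities. For \eqref{NS} there is strong numerical evidence for them, and an exponential spectrum was conjectured by von Neumann; see \cite[Section 1]{BFPRT}. Singularities have been established for the Burgers equation \cite{PS}, for certain complex valued solutions of \eqref{NS} \cite{LS}, and for modified equations with the same energy identity \cite{CLNZ}. A statement about \emph{all} solutions has to use both the dimension and the exact form of the nonlinearity. Indeed, in the plane a radial vorticity evolves by the heat equation and is entire for $t>0$.

\subsection{Results on the size of the analyticity radius}
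Our main result says that in three dimensions there are no such exceptions, and that every localized flow attains \eqref{HSbound}.

\begin{thm}\label{main}
Suppose $u\in\vG$ and that $u(0)\neq0$ is localized. Then there is an integer $m\ge1$ such that, with $\sigma=m+1/2$, the limit $\lim_{t\to\infty}t^{\sigma/2}\|u(t)\|$ exists in $]0,\infty[$ and
\begin{equation}\label{law}
\rad(u(t))^2=(2\sigma+1)\,t\ln t+O(t\ln\ln t)\quad\text{for }t\to\infty .
\end{equation}
For all sufficiently large $t$ the field $u(t)$ has no entire extension to $\C^3$.
\end{thm}

Global regularity is not needed. By a \emph{Leray solution} we mean a Leray-Hopf weak solution which obeys the strong energy inequality and the local energy inequality of \cite{CKN}. Such solutions exist for all divergence free data in $L^2$.

\begin{cor}\label{cor}
Suppose $u_0\ne0$ is localized.
\begin{enumerate}[\normalfont i)]
\item The conclusions of Theorem \ref{main} hold for every Leray solution with data $u_0$.
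\item If $u\in\vG$ has data $u_0$, then $\rad(u(t))<\infty$ for all $t>0$ outside a set of logarithmic capacity zero, in particular for almost all $t>0$.
\end{enumerate}
\end{cor}

\begin{remarks*}
\begin{enumerate}[1)]
\item If $\|u(t)\|$ has the usual order $t^{-5/4}$ \cite{Sc}, the radius is asymptotic to $\sqrt{6t\ln t}$. The theorem also covers all flows which decay faster because of symmetries or vanishing moments.
\item We do not know whether the exceptional set in ii) is empty. For a Leray solution with singular times our argument gives no information before the last of them.
\end{enumerate}
\end{remarks*}

\subsection{Result on stability of the analyticity radius}
The set of initial values of solutions in $\vG$ is open in $PH^{1/2}$. In \cite[Subsection 1.3]{HS} it was conjectured that $\rad(u(t))$ is lower semicontinuous on this set, and this was proved under additional hypotheses on the radius at earlier times. We prove the conjecture in a quantitative form. Localization is not assumed here.

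\begin{thm}\label{lsc}
Let $u\in\vG$, $t_0>0$ and $0\le a<\rad(u(t_0))$. There is $C>0$ such that for $v\in\vG$ and $t>0$
\[
\|\e^{aA}(v(t)-u(t_0))\|\le C\big(\|v(0)-u(0)\|_{H^{1/2}}+|t-t_0|\big)
\]
whenever the right hand side is sufficiently small. In particular $\rad(v(t))$ is jointly lower semicontinuous in $t>0$ and $v(0)$.
\end{thm}

\subsection{Discussion of the proof}
In Section \ref{s2} we show that every localized flow has a nonzero polynomial asymptotic profile. We use the scaling variables of Gallay and Wayne \cite{GW} and the Dirichlet quotients of Foias and Saut \cite{FS}. The profile is arbitrary, which is the main difficulty. We remove it by applying \emph{complex} rotations to the solution, in the spirit of dilation analyticity \cite{BC}. A large complex rotation brings any profile close to a highest weight vector, and there are only two kinds of these.

Near the imaginary sphere of radius $\sqrt{(2\sigma+1)t\ln t}$ the equations become a boundary layer system. For highest weight profiles this system reduces to an ordinary differential equation whose solution has a singularity of Blasius type; see \cite{Bo} for the Blasius singularities. We continue the true solution along a loop \emph{around} that singularity by a Cauchy-Kovalevskaya argument (cf. \cite{Ni}). A nonzero contour integral then shows that the true solution is singular too. A convexity argument undoes the rotation.

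We shall use the norm $\|f\|_{\vW}=\|\hat f\|_{L^1}+\|\hat f\|_{L^2}$, normalized so that $\vW$ is a Banach algebra. We write $D=-\i\nabla$ and $G_t(x)=(4\pi t)^{-3/2}\e^{-x\cdot x/4t}$. Dot products and cross products are always complex bilinear.

\section{Large time asymptotics in a Gaussian space}\label{s2}

In Sections \ref{s2}--\ref{s5} the solution $u$ is as in Theorem \ref{main}. We shift the time variable so that the initial time is $\ge1/(8a)$. This does not affect the assertions.

\subsection{The profile}
Put $\tau=\ln t$, $U(\tau,X)=\sqrt t\,u(t,\sqrt tX)$ and $\Omega=\curl U$. Then
\begin{equation}\label{vort}
\dot\Omega+H\Omega=\curl(U\times\Omega),\qquad H=-\triangle-\tfrac12X\cdot\nabla-1 .
\end{equation}
The operator $H$ is self-adjoint on $\vH=L^2(\e^{|X|^2/4}\d X)$, since multiplication by $\e^{|X|^2/8}$ turns it into $-\triangle+|X|^2/16-1/4$. Its eigenvalues are $(j+1)/2$, $j\ge0$, with eigenfunctions $W(D)G_1$, where $W$ is a homogeneous polynomial of degree $j$. Let $\vH_k$ have the norm $|\Omega|_k=\|H^{k/2}\Omega\|_\vH$, and put $N(\Omega,\Omega')=\curl((\curl A^{-2}\Omega)\times\Omega')$. We have
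\begin{equation}\label{bil}
\begin{gathered}
|\curl(U\times\Omega)|_{-1}\le C\|U\|_\infty|\Omega|_0,\qquad \|\curl A^{-2}\Omega\|_\vW\le C|\Omega|_1,\\
|N(\Omega,\Omega')|_0\le C|\Omega|_1|\Omega'|_1 .
\end{gathered}
\end{equation}
The first two bounds follow by duality and by the Cauchy-Schwarz inequality in Fourier space. For the third use the second, the bound $\|\nabla\curl A^{-2}\Omega\|_{L^3}\le C\|\Omega\|_{L^3}$, and the Sobolev inequality $\|\e^{|X|^2/8}\Omega'\|_{L^6}\le C|\Omega'|_1$.

Consider, for $\tau\ge\tau_0$, the equation
\begin{equation}\label{abs}
\dot\Xi+H\Xi=\mathcal J(\tau)\Xi+N(\Xi,\Xi).
\end{equation}
Let $\mathcal E=L^2([\tau_0,\infty[,\vH_2)\cap H^1([\tau_0,\infty[,\vH)$. This space embeds in the bounded continuous $\vH_1$-valued functions. Suppose that $|\Xi(\tau_0)|_1$ and $\sup_\tau\|\mathcal J(\tau)\|_{\vH_2\to\vH}$ are small. By maximal regularity, \eqref{bil} and the contraction principle, \eqref{abs} then has a unique small solution in $\mathcal E$. It depends holomorphically on $\mathcal J$.

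\begin{prop}\label{profile}
There exist an integer $m\ge1$, a homogeneous polynomial vector field $W\ne0$ of degree $m$ with $\xi\cdot W(\xi)=0$, and $\epsilon>0$ such that
\[
|\Omega(\tau)-\e^{-\gamma\tau}W(D)G_1|_1=O(\e^{-(\gamma+2\epsilon)\tau}),\qquad\gamma:=(m+1)/2 .
\]
\end{prop}

\begin{proof}
The data belong to $H^1$, so $U\in L^2_{\rm loc}(L^\infty)$. Regard \eqref{vort} as a linear equation for $\Omega$. By the first bound in \eqref{bil} it has a solution in $C(\vH)\cap L^2_{\rm loc}(\vH_1)$. This solution equals $\Omega$ by uniqueness in the unweighted energy class. (See also \cite{CQX} for persistence of Gaussian bounds.)

The energy identity gives $\liminf_{t\to\infty}\|u(t)\|_{L^3}=0$. Kato's small data bound $\sqrt{t-t'}\,\|u(t)\|_\infty\le C\|u(t')\|_{L^3}$, see \cite{Ka}, then shows that $\|U(\tau)\|_\infty\to0$. Hence $\frac{\d}{\d\tau}|\Omega|_0^2+|\Omega|_1^2\le0$ for large $\tau$, and we can pick $\tau_0$ with $|\Omega(\tau_0)|_1$ as small as we like. It follows that $\Omega$ is the small solution of \eqref{abs} with $\mathcal J=0$. Pairing with $H\Omega$ shows that $|\Omega|_1$ decays exponentially.

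Since $u$ is analytic in time (see Lemma \ref{tube} below), $\Omega(\tau)\neq0$ for all $\tau$. The quotient $\Lambda=|\Omega|_1^2/|\Omega|_0^2$ obeys
\[
\tfrac12\dot\Lambda=\frac{-|(H-\Lambda)\Omega|_0^2+\langle N(\Omega,\Omega),(H-\Lambda)\Omega\rangle_\vH}{|\Omega|_0^2}\le C|\Omega|_1^2\Lambda .
\]
So $\Lambda$ is bounded, and $|\Omega|_0\ge c\,\e^{-C\tau}$. Therefore $\gamma:=\sup\{\beta\,|\,|\Omega|_1=O(\e^{-\beta\tau})\}$ lies in $]0,\infty[$.

Choose $\beta\in]\gamma,2\gamma[$ such that $H$ has no eigenvalue in $]\gamma,\beta]$. Then $|N(\Omega,\Omega)|_0=O(\e^{-\beta\tau})$. In Duhamel's formula we integrate the components with eigenvalue $\nu\le\gamma$ from $\infty$, and the remaining part from $\tau_0$. This gives $\Omega=\sum_{\nu\le\gamma}\e^{-\nu\tau}\Omega_\nu+O(\e^{-\beta\tau})$ in $\vH_1$, with $H\Omega_\nu=\nu\Omega_\nu$. By the definition of $\gamma$ the terms with $\nu<\gamma$ vanish, $\gamma$ is an eigenvalue, and $\Omega_\gamma\ne0$. Finally $\nabla\cdot\Omega_\gamma=0$ means $\xi\cdot W=0$, which excludes $m=0$.
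\end{proof}

Let $\bar u$ be the solution of the heat equation with vorticity $W(D)G_t$, that is
\begin{equation}\label{ubar}
\bar u(t)=\int_t^\infty\i(D\times W(D))G_s\,\d s,\qquad\bar u(t,x)=t^{-\gamma-1/2}\bar u(1,x/\sqrt t).
\end{equation}
Since $\|u(t)\|=t^{1/4}\|U(\tau)\|$, we obtain $t^{\sigma/2}\|u(t)\|\to\|\bar u(1)\|>0$ with $\sigma=m+1/2$. This is the first assertion of Theorem \ref{main}. Note that $2\sigma+1=4\gamma$.

\subsection{Complex rotations}
For $\zeta\in\C^2$ let $R_\zeta\in SO(3,\C)$ be a rotation about the second axis followed by a rotation about the third axis, such that
\[
R_\zeta e_1=(\cos\zeta_1\cos\zeta_2,\ \sin\zeta_1\cos\zeta_2,\ \sin\zeta_2).
\]
Thus $\zeta_1$ is longitude and $\zeta_2$ is latitude. For a vector field $f$ and real $\zeta$ put $f^\zeta(x)=R_\zeta^{-1}f(R_\zeta x)$. The polynomial $W^\zeta$ is defined for all complex $\zeta$, and so is the corresponding field $\bar u^\zeta$.

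\begin{prop}\label{rot}
Let $S>0$. For all large $t$ the map $\zeta\mapsto u^\zeta(t)$ extends to a holomorphic $\vW$-valued map on $\{|\Im\zeta|<S\}$. Each $u^\zeta$ is a complex solution of \eqref{NS}, and uniformly in $\zeta$
\begin{equation}\label{rotas}
\|U^\zeta(\tau)-\e^{-\gamma\tau}\bar u^\zeta(1)\|_\vW=O(\e^{-(\gamma+\epsilon)\tau}).
\end{equation}
\end{prop}

\begin{proof}
Fix $S'>S$ and a large $\tau_1$. Put $\chi(\tau)=\min(1,(\tau-\tau_0)/\tau_1)$ and $B=R_{\chi\zeta}^{-1}\partial_\tau R_{\chi\zeta}$. For real $\zeta$ the field $\Xi(\tau)=\Omega^{\chi(\tau)\zeta}(\tau)$ solves \eqref{abs} with
\[
\mathcal J\Xi=(BX)\cdot\nabla\Xi-B\Xi .
\]
The operators $X_j\partial_k-X_k\partial_j$ commute with the Gaussian weight and are bounded relative to the harmonic oscillator. So $\|\mathcal J\|_{\vH_2\to\vH}\le C|B|$. This is $O(1/\tau_1)$ uniformly for $\zeta$ in any bounded subset of $\C^2$, and $B$ is holomorphic in $\zeta$.

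Taking $\tau_1$ large, we conclude that for $\tau\ge\tau_0+\tau_1$ the map $\zeta\mapsto\Omega^\zeta(\tau)\in\vH_1$ extends holomorphically to $\{|\Re\zeta|<10,\ |\Im\zeta|<S'\}$, with a bound independent of $\tau$. By the identity theorem the extension is $2\pi$-periodic in both variables, and the corresponding velocity solves \eqref{NS}.

The difference $\Omega^\zeta(\tau)-\e^{-\gamma\tau}W^\zeta(D)G_1$ is thus $O(1)$ for $|\Im\zeta|<S'$. It is $O(\e^{-(\gamma+2\epsilon)\tau})$ for real $\zeta$. By the three lines theorem it is $O(\e^{-(\gamma+2\epsilon)(1-S/S')\tau})$ for $|\Im\zeta|<S$. Now take $S'$ large and use \eqref{bil}.
\end{proof}

\section{Lower bounds on the analyticity radius}\label{s3}

The following lemma is a complex time version of the weighted estimates in \cite[Sections 3 and 4]{HS}.

\begin{lemma}\label{tube}
There are $c_0,C>0$ with the following property. Let $f\in\vW$ be divergence free, $|\arg\kappa|<\pi/4$, $\rho\ge0$ and $\mu=\rho^2/(4\Re\kappa)$. Suppose $(|\kappa|^{1/2}+\rho)\e^\mu\|f\|_\vW<c_0$. Then the solution $v$ of \eqref{NS} with $v(0)=f$ extends to the complex time $\kappa$, holomorphically in $(\kappa,f)$, and
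\[
\|\e^{\rho A}\e^{-\kappa A^2}f\|_\vW\le\e^\mu\|f\|_\vW,\qquad
\|\e^{\rho A}(v(\kappa)-\e^{-\kappa A^2}f)\|_\vW\le C(|\kappa|^{1/2}+\rho)\e^{2\mu}\|f\|_\vW^2 .
\]
\end{lemma}

\begin{proof}
We solve the integral equation along the segment $s\kappa$, $0\le s\le1$, in the norm $\sup_s\e^{-\mu s}\|\e^{s\rho A}v(s\kappa)\|_\vW$. Completing the square gives
\[
|\e^{s\rho|\xi|-s\kappa|\xi|^2}|\le\e^{s\mu},\qquad
|\xi|\,|\e^{s\rho|\xi|-s\kappa|\xi|^2}|\le C\e^{s\mu}\big((s|\kappa|)^{-1/2}+\rho/|\kappa|\big).
\]
The weight $\e^{s\rho|\xi|}$ is submultiplicative. So the linear term has norm at most $\|f\|_\vW$, and the bilinear term has norm at most $C(|\kappa|^{1/2}+\rho)\e^\mu$. The contraction principle applies, and the iterates are holomorphic in $(\kappa,f)$.
\end{proof}

With $\rho=0$ the lemma shows that every $u\in\vG$ is a real analytic $\vW$-valued function of $t>0$. Now introduce the rescaled solutions $u^\zeta_T(t,x)=\sqrt T\,u^\zeta(Tt,\sqrt Tx)$.

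\begin{prop}\label{linreg}
There is $C_0>0$ such that the following holds for any given $S$ and all large $T$. Let $\frac12\le\lambda^2/(\gamma\ln T)\le2$. Then $u_T^\zeta(t)$ extends holomorphically to $|\Im\zeta|<S$, $|t-1|<1/\lambda$. If $0\le\rho\le3\lambda$ and $M:=T^{-\gamma}\exp(\rho^2/(4\Re t))\le\lambda^{-C_0}$, then
\[
\|\e^{\rho A}u_T^\zeta(t)\|_\vW\le\lambda^{C_0}M,\qquad
\|\e^{\rho A}(u_T^\zeta(t)-T^{-\gamma}\bar u^\zeta(t))\|_\vW\le\lambda^{C_0}M(T^{-\epsilon}+M).
\]
\end{prop}

\begin{proof}
By \eqref{rotas} the field $f=u_T^\zeta(\lambda^{-2})$ obeys
\[
\|f\|_\vW\le CT^{-\gamma}\lambda^{2\gamma+1},\qquad
\|f-T^{-\gamma}\bar u^\zeta(\lambda^{-2})\|_\vW\le CT^{-\gamma-\epsilon}\lambda^{2\gamma+2\epsilon+1}.
\]
Apply Lemma \ref{tube} with $\kappa=t-\lambda^{-2}$, noting that $\mu=\rho^2/(4\Re t)+O(1)$.
\end{proof}

Taking $t=1$ and $M=\lambda^{-C_0}$ we obtain, for each fixed $\zeta\in\C^2$ and large $T$,
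\begin{equation}\label{lower}
\rad(u_T^\zeta(1))^2\ge4\gamma\ln T-C\ln\ln T .
\end{equation}

\section{A boundary layer at imaginary points}\label{s4}

\subsection{The equations}
If $u$ solves \eqref{NS}, then $\tilde u(t,y)=\i u(t,\i y)$ solves
\[
\partial_t\tilde u+\triangle\tilde u=(\tilde u\cdot\nabla)\tilde u+\nabla\tilde p,\qquad\tilde p(t,y)=-p(t,\i y),
\]
wherever it is defined. Put $\tilde\omega=\curl\tilde u=-\omega(t,\i y)$ and $\mathbf q=\tilde p+\tilde u\cdot\tilde u/2$. Then
\begin{equation}\label{curlsys}
\curl\tilde u=\tilde\omega,\quad\nabla\cdot\tilde u=\nabla\cdot\tilde\omega=0,\quad
\curl\tilde\omega+\nabla\mathbf q=\partial_t\tilde u+\tilde u\times\tilde\omega .
\end{equation}

Write $y=rn$ with $n=R_\zeta e_1$. In the rest of this section $\nabla$ and $\dv$ act on the unit sphere, and $Jv=n\times v$. Decompose $\tilde u=\mathbf v+\mathbf wn$ and $\tilde\omega=J\mathbf k+\mathbf cn$, where $\mathbf v$ and $\mathbf k$ are tangential. We use the formula
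\[
r\curl(\mathbf v+\mathbf wn)=J(\partial_r(r\mathbf v)-\nabla\mathbf w)-(\dv J\mathbf v)n
\]
and the identity $\tilde u\times\tilde\omega=(\mathbf v\cdot\mathbf k)n-\mathbf cJ\mathbf v-\mathbf w\mathbf k$. They turn \eqref{curlsys} into
\begin{equation}\label{sph}
\begin{aligned}
\partial_r\mathbf v&=\mathbf k+r^{-1}(\nabla\mathbf w-\mathbf v),\\
\partial_r\mathbf k&=r^{-1}(\nabla\mathbf q-J\nabla\mathbf c-\mathbf k)-\partial_t\mathbf v+\mathbf cJ\mathbf v+\mathbf w\mathbf k,\\
\partial_r\mathbf w&=-r^{-1}(\dv\mathbf v+2\mathbf w),\qquad
\partial_r\mathbf c=-r^{-1}(\dv J\mathbf k+2\mathbf c),\\
\partial_r\mathbf q&=\mathbf v\cdot\mathbf k+\partial_t\mathbf w-r^{-1}\dv\mathbf k .
\end{aligned}
\end{equation}

Tangent vectors are identified with their components in the frame $R_\zeta e_2,R_\zeta e_3$. The coefficients of \eqref{sph} are then independent of $\zeta_1$ and holomorphic near $\zeta_2=0$. The unknowns at $(t,r,\zeta)$ are given by the Cartesian components of $\i u^\zeta$ and $-\curl u^\zeta$, and by the pressure of $u^\zeta$, at the point $(t,\i re_1)$. This description makes sense for complex $\zeta$, and \eqref{sph} persists by the identity theorem.

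For a large parameter $\lambda$ we introduce new variables $\phi,\zeta_3$ and new unknowns by
\begin{equation}\label{scale}
\begin{gathered}
\frac{r^2}{4t}=\lambda^2+\phi,\qquad t=1+\frac{\zeta_3}\lambda,\\
\mathbf v=2\lambda^3v,\quad\mathbf k=2\lambda^4k,\quad\mathbf w=\lambda w,\quad\mathbf c=\lambda^2c,\quad\mathbf q=4\lambda^6q .
\end{gathered}
\end{equation}
For $|\phi|\le\lambda$ and $|\zeta_3|<1$ both $t$ and $r/2\lambda$ equal $1+O(1/\lambda)$. Moreover
\[
\partial_r=\frac r{2t}\partial_\phi,\qquad\partial_t=-\frac{r^2}{4t^2}\partial_\phi+\lambda\partial_{\zeta_3}.
\]
We substitute this in \eqref{sph}, and use the equations for $v$ and $w$ to eliminate the $\phi$-derivatives on the right. With $'=\partial_\phi$, and up to terms with coefficients $O(1/\lambda)$, we find
\begin{equation}\label{limit}
v'=k,\quad k'=k+\nabla q+cJv+wk,\quad w'=-\dv v,\quad c'=-\dv Jk,\quad q'=v\cdot k .
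\end{equation}

To state this precisely put $d=v-k$ and $Z=(k,d,w,c,q)$. The exact system has the form
\begin{equation}\label{sys}
Z'=\Pi Z+\mathcal TZ+\mathcal Q(Z)+\lambda^{-1}\mathcal R_\lambda(Z),
\end{equation}
where
\[
\Pi Z=(k,0,0,0,0),\qquad\mathcal TZ=(\nabla q,\,-\nabla q,\,-\dv(k+d),\,-\dv Jk,\,0).
\]
The map $\mathcal Q$ is quadratic, has constant coefficients and contains no derivatives. The remainder $\mathcal R_\lambda$ is the sum of a linear first order operator in $(\zeta_1,\zeta_2,\zeta_3)$ and a quadratic map without derivatives. Its coefficients are holomorphic and bounded uniformly in $\lambda$ for $|\phi|\le\lambda$ and $|\zeta_2|,|\zeta_3|\le1/2$. Omitting $\mathcal R_\lambda$ gives \eqref{limit}.

\subsection{An ordinary differential equation}
Consider
\begin{equation}\label{ode}
h'=f,\qquad f''=hf'+g^2,\qquad g''=hg'-fg .
\end{equation}
For $g=0$ this is the Blasius equation. We seek solutions of the form
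\[
(h,f,g)(\theta)=(1,0,0)+\sum_{j\ge1}(f_j/j,f_j,g_j)\e^{j\theta},
\]
with $(f_1,g_1)=(1,0)$ (Case I) or $(f_1,g_1)=(0,1)$ (Case II). The coefficients are determined by
\[
j(j-1)f_j=\sum_{i+l=j}\big(\tfrac lif_if_l+g_ig_l\big),\qquad j(j-1)g_j=\sum_{i+l=j}\big(\tfrac li-1\big)f_ig_l .
\]
Hence $|f_j|+|g_j|$ is majorized by the Catalan numbers, and the series converges for $\Re\theta<-\ln4$.

\begin{lemma}\label{loop}
In both cases the maximal real interval of existence is $]-\infty,\theta_*[$ with $\theta_*<\infty$. For small $\varrho>0$ the solution continues analytically from $\theta_*-\varrho$ once around the circle $|\theta-\theta_*|=\varrho$, and
\begin{equation}\label{residue}
\oint(\theta-\theta_*)f(\theta)\,\d\theta\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Near $-\infty$ we have $h>1$ and $f,f'>0$; in Case II note that $f_2=1/2$. By \eqref{ode} this persists on the maximal interval. Introduce a new variable $\tau$ by $\d\tau=h\,\d\theta$, starting from some real $\theta$, and put
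\[
x=\frac f{h^2},\qquad y=\frac{f'}{hf},\qquad\kappa=\frac{g^2}{hf'},\qquad\nu=\frac{g'^2+fg^2}{f'^2}.
\]
Then $0\le\kappa\le\nu y$. With a dot denoting $\d/\d\tau$,
\begin{equation}\label{LV}
\dot x=x(y-2x),\qquad\dot y=y(1+\kappa-x-y),\qquad\dot\nu=\kappa(1-2/y-2\nu).
\end{equation}

We first show that $\int\kappa\,\d\tau<\infty$. Suppose not. The last equation gives $\limsup\nu\le1/2$. Since $\dot y\le y(1-(1-\nu)y)$, the functions $y$ and $\kappa$ are bounded. So $\tau$ is unbounded, and $\limsup y\le2$. The last equation now gives $\nu\to0$, and therefore $\limsup y\le1$. But then eventually $\dot\nu\le-\kappa/2$, which contradicts $\nu\ge0$.

It follows that $\nu$ is bounded. The positive function $\mathcal L=x-\frac13\ln x+y-\frac23\ln y$ obeys
\[
\dot{\mathcal L}=-2(x-\tfrac13)^2-(y-\tfrac23)^2+\kappa(y-\tfrac23)\le C\kappa\mathcal L .
\]
Thus $x$ and $y$ stay in a compact subset of $]0,\infty[$, and $x-\frac13$ and $y-\frac23$ are square integrable. If $\tau$ were bounded, then $\theta$ and (as $\dot h=xh$) all of $h,f,f',g,g'$ would be bounded, contradicting maximality. So $\tau\to\infty$. The derivatives $\dot x,\dot y$ are bounded, whence $x\to1/3$ and $y\to2/3$.

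Next put $g_{(0)}=g/h^2$ and $g_{(1)}=g'/h^3$. They are bounded, because $g_{(0)}^2=\kappa xy$ and $g_{(1)}^2\le\nu x^2y^2$. Also $g_{(0)}$ is square integrable, and
\[
\dot g_{(0)}=g_{(1)}-2xg_{(0)},\qquad\dot g_{(1)}=(1-3x)g_{(1)}-xg_{(0)} .
\]
So $g_{(0)}$ has bounded first and second derivatives. Consequently $g_{(0)}$, $\dot g_{(0)}$ and $g_{(1)}$ tend to $0$.

Since $(1/h)'=-x\to-1/3$, we have $\theta_*<\infty$, and at $\theta=\theta_*-\varrho$
\[
(\varrho h,\varrho^2f,\varrho^3f',\varrho^2g,\varrho^3g')\to(3,3,6,0,0)\quad\text{for }\varrho\to0 .
\]
The functions $(\varrho h,\varrho^2f,\varrho^2g)(\theta_*+\varrho z)$ solve \eqref{ode} in $z$. Their data at $z=-1$ converge to those of the solution $(-3/z,3/z^2,0)$. By continuous dependence they continue around $|z|=1$ for small $\varrho$, and the integral in \eqref{residue} tends to $6\pi\i$.
\end{proof}

Fix such a $\varrho$. Let $\Gamma(s)$, $-\infty<s\le s_1$, be the unit speed path which follows the real axis, with $\Gamma(s)=s$, up to $\theta_*-\varrho$, and then goes once around the circle.

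\subsection{Highest weight solutions}
Put $Y=n_1+\i n_2=\e^{\i\zeta_1}\cos\zeta_2$, $E=\nabla\ln Y$ and $F=JE$. In components $E=(\i/\cos\zeta_2,-\tan\zeta_2)$, so
\[
E\cdot E=F\cdot F=-1,\quad E\cdot F=0,\quad\dv E=-1,\quad\dv F=0 .
\]
Let $\ell\ge1$ be an integer, and evaluate $h,f,g$ at $\theta=\phi+\ell\ln Y$. We claim that
\begin{equation}\label{ansatz}
v=fE+gF,\quad k=v',\quad w=h-1+\ell f,\quad c=-g-\ell g',\quad q=-\tfrac12(f^2+g^2)
\end{equation}
solves \eqref{limit}. Indeed $\nabla\theta=\ell E$ gives $\dv v=-f-\ell f'=-w'$ and $\dv Jv=g+\ell g'=-c$. Also $q=v\cdot v/2$. Finally
\[
\nabla q+cJv=(g^2-\ell ff')E-(fg+\ell fg')F,
\]
so the equation for $k$ reduces to \eqref{ode}.

We denote this solution by $Z_\infty$. Fix $\delta\in]0,1/4]$ so small that $Z_\infty$ is holomorphic along $\Gamma$ for $(\zeta_1,\zeta_2,\zeta_3)$ in a neighbourhood of the polydisc $\mathbb D=\{|\zeta_j|\le2\delta\}$. Uniformly on $\mathbb D$ we have $Z_\infty(\Gamma(s))=O(\e^s)$ and, for $s\to-\infty$,
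\begin{equation}\label{Zinf}
k_\infty=\e^sV_\infty+O(\e^{2s}),\qquad d_\infty,\,q_\infty=O(\e^{2s}).
\end{equation}
Here $V_\infty=Y^\ell E$ in Case I and $V_\infty=Y^\ell F$ in Case II.

\subsection{Continuation around the singularity}
Let $\eta(s)=\eta_0/(1+s^2)$, where $\eta_0\in]0,1[$ is chosen below. Define
\[
\Sigma(s)Z=(k,\,d,\,\eta w,\,\eta c,\,q/\eta).
\]

\begin{lemma}\label{CK}
There exist $\eta_0,\beta_0,C_1>0$, depending only on $Z_\infty$, $\Gamma$ and $\delta$, with the following property. Let $K>0$ and $0<\beta\le\beta_0$, let $\lambda\ge\lambda_0(K,\beta)$, and put $s_0=-K\ln\lambda$. Suppose that $Z$ is a holomorphic solution of \eqref{sys} near $\{s_0\}\times\mathbb D$ with
\begin{equation}\label{close}
\sup_{\mathbb D}|\Sigma(s_0)(Z-Z_\infty)(s_0,\cdot)|\le\beta\e^{s_0}.
\end{equation}
Then $Z(\cdot,0)$ continues analytically along $\Gamma$, and $|Z(\cdot,0)-Z_\infty(\cdot,0)|\le C_1\beta$ on the circle.
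\end{lemma}

\begin{proof}
For a power series in $(\zeta_1,\zeta_2,\zeta_3)$ put $\|\Psi\|_\rho=\sum_\alpha|\Psi_\alpha|\rho^{|\alpha|}$, with the $\ell^1$ norm on components. This norm is submultiplicative, and $\sum_j\|\partial_j\Psi\|_\rho=\partial_\rho\|\Psi\|_\rho$. For $\rho\le\delta$ it is bounded by a constant times the supremum on $\mathbb D$.

Subtract \eqref{limit} from \eqref{sys}. Truncate the resulting equation for $Z-Z_\infty$, and its data at $s_0$, to Taylor polynomials of degree $\le N$. This gives a holomorphic ordinary differential equation in $\phi$. Call its solution $\Delta_N$, and put $\Psi(s)=\e^{-s}\Sigma(s)\Delta_N(\Gamma(s))$. Truncation does not increase the norms. We examine the terms in the equation for $\Psi$, for $\rho\in[\delta/2,\delta]$ and as long as $\|\Psi\|_\rho\le1$.

The operator $\Pi$ and the derivative of $\e^{-s}\Sigma$ contribute a diagonal matrix with entries $\dot\Gamma-1$, $-1$ and $-1\pm\dot\eta/\eta$. Their real parts are $\le0$, since $|\dot\eta/\eta|\le1$. Next, the triangular form of $\mathcal T$ gives
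\[
\Sigma\mathcal T\Sigma^{-1}=\eta\mathcal T .
\]
Since $Z_\infty=O(\e^s)$, the quadratic terms contribute at most $C\e^s\eta^{-3}\|\Psi\|_\rho$. The remainder contributes at most $C\lambda^{-1}\eta^{-3}(1+\partial_\rho\|\Psi\|_\rho)$. Hence for $\rho=\rho(s)$ the upper right derivative obeys
\[
\frac{\d}{\d s}\|\Psi\|_{\rho}\le\big(\dot\rho+C\eta+C\lambda^{-1}\eta^{-3}\big)\partial_\rho\|\Psi\|_\rho+C(\eta+\e^s\eta^{-3})\|\Psi\|_\rho+C\lambda^{-1}\eta^{-3}.
\]
The constant $C$ is independent of $N$, $\lambda$, $K$ and $\eta_0$.

Choose $\rho(s_0)=\delta$ and $\dot\rho=-C\eta-C\lambda^{-1}\eta^{-3}$. We have $\int\eta\,\d s\le\pi\eta_0$, and for fixed $\eta_0$ and $K$
\[
\int_{s_0}^{s_1}\lambda^{-1}\eta^{-3}\,\d s=O(\lambda^{-1}\ln^7\lambda).
\]
So we can fix $\eta_0$ such that $\rho\ge3\delta/4$ on $[s_0,s_1]$ for all large $\lambda$. The function $\eta+\e^s\eta^{-3}$ is integrable on $]-\infty,s_1]$. Gronwall's inequality therefore gives $\|\Psi(s)\|_{\rho(s)}\le C'\beta$ for large $\lambda$, with $C'$ independent of $N,\lambda,K,\beta$. If $\beta_0<1/(2C')$, this closes the assumption $\|\Psi\|_\rho\le1$.

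The same type of estimate holds along short segments in any direction from any point $\Gamma(s)$, at the cost of decreasing $\rho$ to $\delta/2$. Their length can be taken independent of $N$. Thus the $\Delta_N$ are holomorphic and uniformly bounded on a fixed chain of discs along $\Gamma$, for $|\zeta_j|<\delta/2$. By Montel's theorem a subsequence converges to some $\Delta$. Then $Z_\infty+\Delta$ solves \eqref{sys} and has the same data at $\phi=s_0$ as $Z$. The data determine all $\phi$-derivatives at $s_0$, so $Z_\infty+\Delta$ continues $Z$.
\end{proof}

\section{Upper bound on the analyticity radius}\label{s5}

\subsection{Reduction of the profile}
The tangent field $V(n)=n\times W(n)$ on the unit sphere is polynomial and nonzero. It is therefore a finite sum
\[
V=\sum_{l\ge1}(\nabla a_l+J\nabla b_l),
\]
where $a_l$ and $b_l$ are spherical harmonics of degree $l$. Under $n\to-n$ the fields $V$, $\nabla a_l$ and $J\nabla b_l$ have parities $(-1)^{m+1}$, $(-1)^{l+1}$ and $(-1)^l$. So for each $l$ at most one of $a_l,b_l$ is nonzero.

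Let $\ell$ be the largest degree which occurs. The harmonics of degree $\ell$ form an irreducible representation of $SO(3)$. After a real rotation of the coordinates we may thus assume that the top harmonic has a nonzero component along $Y^\ell$. In frame components this means
\begin{equation}\label{V}
V(\zeta)=e_1\times W^\zeta(e_1)=c_\ell V_\infty(\zeta)+\sum_{-\ell\le j<\ell}\e^{\i j\zeta_1}V_j(\zeta_2),\qquad c_\ell\ne0 .
\end{equation}
Here the $V_j$ are trigonometric polynomials, and $V_\infty$ is $Y^\ell E$ or $Y^\ell F$. We use the corresponding solution $Z_\infty$ in what follows.

Let $\zeta_*=(\alpha-\i L,0)$ with $L>0$, and choose $\alpha\in[0,2\pi]$ such that
\[
a_L:=\tfrac12(4\pi)^{-3/2}(-1)^mc_\ell\,\e^{\i\ell(\alpha-\i L)}>0 .
\]
By \eqref{V}, uniformly for $|\zeta_1|,|\zeta_2|\le2\delta$,
\begin{equation}\label{hw}
c_\ell^{-1}\e^{-\i\ell(\alpha-\i L)}V(\zeta_*+\zeta)=V_\infty(\zeta)+O(\e^{-L}).
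\end{equation}
Choose $\beta\le\beta_0$ so small that \eqref{residue} remains true if $f$ is changed on the circle by at most $10C_1\beta$. Then fix $L$ so large that the error in \eqref{hw} is less than $\beta/2$. From now on constants may depend on $L$. We take $S=2L+2$, and for large $T$ we let $\lambda$ be the large solution of
\begin{equation}\label{lam}
a_L\,T^{-\gamma}\lambda^{m-4}\e^{\lambda^2}=1 .
\end{equation}
Then $\lambda^2=\gamma\ln T+O(\ln\ln T)$.

\subsection{The rotated solution is singular}
\begin{prop}\label{sing}
There is $C>0$ such that for all large $T$ the function $r\mapsto u_T^{\zeta_*}(1,\i re_1)$ has no holomorphic extension to $\{|\Re r|<2\lambda+C/\lambda\}$. In particular $\rad(u_T^{\zeta_*}(1))\le2\lambda+C/\lambda$.
\end{prop}

\begin{proof}
Form $Z(\phi,\zeta_1,\zeta_2,\zeta_3)$ from $u_T^{\zeta_*+\zeta}$ by \eqref{scale}. We verify the hypotheses of Lemma \ref{CK} at $\phi=s_0=-K\ln\lambda$, for a sufficiently large fixed $K$. Put $\Phi=\lambda^2+s_0$, so that $r=2\sqrt{t\Phi}$.

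\emph{Step 1: the nonlinear correction.} Use Proposition \ref{linreg} with $\rho=\Re r+1/\lambda$. Since $(\Re\sqrt t)^2=(1+O(\lambda^{-2}))\Re t$, we have $\rho^2/(4\Re t)=\Phi+O(1)$. By \eqref{lam}
\[
M\le C\lambda^{4-m}\e^{s_0}=C\lambda^{4-m-K}.
\]
For large $K$ the proposition applies. So $Z$ is holomorphic near $\{s_0\}\times\mathbb D$, and it solves \eqref{sys}.

At the point $\i re_1$, the difference $u_T^{\zeta_*+\zeta}-T^{-\gamma}\bar u^{\zeta_*+\zeta}$ and its curl are $O(\lambda^{C_0+1}M(T^{-\epsilon}+M))$. The pressure is $A^{-2}\sum\partial_i\partial_j(u_iu_j)$, so $\mathbf q=O(\lambda^{2C_0}M^2)$. We fix $K$ so large that both bounds are $O(\lambda^{-2}\e^{s_0})$.

\emph{Step 2: the heat flow.} Let $\mathcal P$ be a homogeneous polynomial of degree $j$. Differentiating the Gaussian gives
\[
(\mathcal P(D)G_t)(\i re_1)=(4\pi t)^{-3/2}\e^{\Phi}(-r/2t)^j\big(\mathcal P(e_1)+O(1/\Phi)\big),
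\]
where the error is a polynomial in $1/\Phi$ of degree $\le j/2$. In \eqref{ubar} substitute $s=t/z$, $0<z<1$. Then $\Phi$ is replaced by $z\Phi$. For $b>-1$ we have $\int_0^1z^b\e^{z\Phi}\d z=\Phi^{-1}\e^\Phi(1+O(1/\Phi))$. Writing $V=V(\zeta_*+\zeta)$ and using $JV=-W$, we obtain at $(t,\i re_1)$
\begin{align*}
\i\bar u^{\zeta_*+\zeta}&=(4\pi)^{-3/2}(-1)^m\lambda^{m-1}\e^\Phi\,\big(1+O(\lambda^{-1})\big)\big(V+O(\lambda^{-2})\big),\\
-\curl\bar u^{\zeta_*+\zeta}&=(4\pi)^{-3/2}(-1)^m\lambda^{m}\e^\Phi\,\big(1+O(\lambda^{-1})\big)\big(JV+O(\lambda^{-2})\big).
\end{align*}
The factors $1+O(\lambda^{-1})$ are scalar. In particular the radial components are of relative size $O(\lambda^{-2})$.

\emph{Step 3: conclusion.} By Steps 1 and 2, \eqref{scale}, \eqref{hw} and \eqref{lam}, we have on $\{s_0\}\times\mathbb D$
\[
|\e^{-s_0}k-V_\infty|\le\beta/2+O(\lambda^{-1}),\qquad\e^{-s_0}(d,q)=O(\lambda^{-1}),\qquad\e^{-s_0}(w,c)=O(1).
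\]
The weight $\eta(s_0)$ is of order $\ln^{-2}\lambda$. Together with \eqref{Zinf} this proves \eqref{close} for large $T$.

By Lemma \ref{CK} the function $v(\cdot,0)$ continues along $\Gamma$. At $\zeta=0$ we have $v_\infty\cdot E=-f(\phi)$. So by the choice of $\beta$
\begin{equation}\label{nonzero}
\oint(\phi-\theta_*)\,v(\phi,0)\cdot E\,\d\phi\ne0 .
\end{equation}
On the other hand $2\lambda^3v(\phi,0)$ consists of two components of $\i u_T^{\zeta_*}(1,\i re_1)$, where $r=2\sqrt{\lambda^2+\phi}$. On the set $[s_0,\theta_*]\cup\{|\phi-\theta_*|\le\varrho\}$ we have $|\Re r|<2\lambda+C/\lambda$ for a suitable $C$. If the extension in the statement existed, $v(\cdot,0)$ would be holomorphic near this set. Cauchy's theorem would then contradict \eqref{nonzero}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
For $|y|<S$ put $\mathfrak r(y)=\rad(u_T^{(-\i y,0)}(1))$. A real shift of $\zeta_1$ acts on $u_T^{(\zeta_1,0)}$ as a real rotation. Hence $\|1_{[N,\infty[}(A)u_T^{(\zeta_1,0)}(1)\|$ depends only on $\Im\zeta_1$. Its logarithm is convex in $\Im\zeta_1$ by the three lines theorem. So \eqref{rad} gives
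\[
\mathfrak r(0)+\mathfrak r(2L)\le2\mathfrak r(L).
\]
Put $\lambda_*=\sqrt{\gamma\ln T}$. By Proposition \ref{sing} and \eqref{lower},
\[
\mathfrak r(L)\le2\lambda_*+C\frac{\ln\lambda_*}{\lambda_*},\qquad\min(\mathfrak r(0),\mathfrak r(2L))\ge2\lambda_*-C\frac{\ln\lambda_*}{\lambda_*}.
\]
Therefore $\mathfrak r(0)=2\lambda_*+O(\ln\lambda_*/\lambda_*)$. Since $\rad(u(T))=\sqrt T\,\mathfrak r(0)$ and $4\gamma=2\sigma+1$, this is \eqref{law}.

Finally suppose that $u(T)$ has an entire extension. By the identity theorem in $\zeta$ we have $u^\zeta(T,x)=R_\zeta^{-1}u(T,R_\zeta x)$ also for complex $\zeta$. So $u^{\zeta_*}(T)$ is entire, which contradicts Proposition \ref{sing} for large $T$.\qed

\section{Weak solutions and finite times}

\begin{proof}[Proof of Corollary \ref{cor} i)]
Since $u_0\in H^1$, a Leray solution is strong on some interval $[0,t_1]$. It is also strong on some interval $[t_2,\infty[$ with $t_2>t_1$; see \cite{Le}. It suffices to show that $u(t_2)$ is localized and nonzero.

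The first paragraph of the proof of Proposition \ref{profile} shows that $u(t_1)$ is localized. We have $u\in L^3$ and $p\in L^{3/2}$ on bounded time intervals. The $\varepsilon$-regularity theorem of \cite{CKN} therefore gives $R>0$ such that $u$ and its spatial derivatives are bounded for $|x|>R$ and $t_1\le t\le t_2$; cf. \cite{ESS2}.

Let $\chi$ be smooth, with $\chi=0$ for $|x|<R+1$ and $\chi=1$ for $|x|>R+2$. Then
\[
(\partial_t-\triangle)(\chi\omega)=\curl\big((1_{\{|x|>R\}}u)\times\chi\omega\big)+f,
\]
where $f$ is bounded and compactly supported. This linear equation has a bounded drift, and its solutions in $L^2_tL^2_x$ are unique by Duhamel's formula. The same weighted argument as before gives $\e^{a'|x|^2}\chi\omega(t_2)\in L^2$ for some $a'>0$. So $u(t_2)$ is localized.

For $|x|>R$ the vorticity is bounded and obeys $|(\partial_t-\triangle)\omega|\le C(|\omega|+|\nabla\omega|)$. By the backward uniqueness theorem of \cite{ESS1}, such a function vanishes on $[t_1,t_2]\times\{|x|>R\}$ if it vanishes there at time $t_2$. So $u(t_2)=0$ would give $u(t_1)=0$ by spatial analyticity, and then $u_0=0$ by analyticity in time.
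\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} ii)]
By Lemma \ref{tube}, $u$ extends to a holomorphic $L^2$-valued function on a connected neighbourhood of $]0,\infty[$ in $\C$. The functions $N^{-1}\ln\|1_{[N,\infty[}(A)u(t)\|$, $N=1,2,\dots$, are subharmonic there and locally uniformly bounded above. Their upper limit is $-\rad(u(t))$. Outside a polar set it agrees with its upper regularization, which is subharmonic; see \cite[Theorem 3.4.3]{Ra}. By Theorem \ref{main} the regularization is not identically $-\infty$. So it is finite outside a polar set.
\end{proof}

\section{Lower semicontinuity of the analyticity radius}

We prove Theorem \ref{lsc} by reading the equation as an elliptic system for all the time derivatives at a single time. Gevrey bounds of order two on time derivatives are classical for the sideways heat equation; for a semilinear version see \cite{LR}.

\begin{proof}[Proof of Theorem \ref{lsc}]
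Put $u_k=\partial_t^ku(t_0)/k!$ and $v_k=\partial_t^kv(t)/k!$. In this proof $u_0$ thus denotes $u(t_0)$. Both sequences obey
\begin{equation}\label{rec}
(k+1)u_{k+1}=-A^2u_k+\sum_{j=0}^kQ(u_j,u_{k-j}).
\end{equation}
Let $w_k=v_k-u_k$ and $\beta=\|v(0)-u(0)\|_{H^{1/2}}+|t-t_0|$, which we assume small. By \cite[Theorem 1.5]{HS}, for some $\lambda>0$ and all $s>0$,
\[
\|\e^{\lambda\sqrt sA}(v(s)-u(s))\|\le C(1+s)^{1/4}\beta .
\]
Fix $s<t_0$ close to $t_0$. Then $\|v(s)-u(s)\|_\vW\le C\beta$. Lemma \ref{tube} with $\rho=0$ and Cauchy's estimates give $\varepsilon>0$ such that
\begin{equation}\label{weak}
\|w_k\|_\vW\le C\beta\varepsilon^{-k}\quad\text{for all }k .
\end{equation}

\emph{Step 1: bounds on $u_k$.} Pick $b>0$ with $a+b<\rad(u_0)$. Consider the formal series
\[
F_k(z)=\sum_l\frac{z^l}{l!}\|A^l\e^{aA}u_k\|_\vW,
\]
and write $\ll$ for coefficientwise majorization. Then $F_0\ll M(b-z)^{-1}$ for some $M$. By \eqref{rec} and the triangle inequality in Fourier space,
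\[
(k+1)F_{k+1}\ll F_k''+C\sum_{j=0}^k(F_jF_{k-j})' .
\]
Using $j!(k-j)!\le k!$ we obtain by induction $F_k\ll M(4+2CM)^kk!\,(b-z)^{-2k-1}$. Hence we can fix $\tau>0$ such that
\[
M':=\sum_k\frac{\tau^k}{k!}\|\e^{aA}u_k\|_\vW<\infty .
\]

\emph{Step 2: bounds on $w_k$.} For $R\ge0$ put
\[
X(R)=\sum_k\frac{\tau^k}{k!}\|\e^{a\min(A,R)}w_k\|_\vW .
\]
By \eqref{weak} this is finite and continuous in $R$, and $X(0)\le C\beta$. Split $w_k$ at the frequency $|\xi|=N(k+1)$, where $N$ is to be chosen. By \eqref{weak} the low frequencies contribute to $X(R)$ at most
\[
C\beta\sum_k\frac{(\tau/\varepsilon)^k}{k!}\e^{aN(k+1)}=:C_N\beta .
\]
For the high frequencies we invert $A^2$ in
\[
A^2w_k=-(k+1)w_{k+1}+\sum_{j=0}^k\big(Q(u_j,w_{k-j})+Q(w_j,u_{k-j})+Q(w_j,w_{k-j})\big).
\]
The weight $\e^{a\min(|\xi|,R)}$ is submultiplicative. Using again $j!(k-j)!\le k!$ we get
\[
X\le C_N\beta+\frac{X}{N^2\tau}+\frac CN(2M'X+X^2),
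\]
with constants independent of $R$. Fix $N$ so large that this implies $X\le C_N\beta+X/2+X^2$. If $16C_N\beta<1$, the value $X=4C_N\beta$ is excluded. Since $X(0)\le C_N\beta$, continuity gives $X(R)<4C_N\beta$ for all $R$. Letting $R\to\infty$ in the term $k=0$ we conclude that $\|\e^{aA}(v(t)-u(t_0))\|_\vW\le4C_N\beta$.
\end{proof}

\begin{thebibliography}{BFPRT}
\bibitem[BC]{BC} E. Balslev, J. M. Combes, \emph{Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions}, Comm. Math. Phys. 22 (1971).
\bibitem[BFPRT]{BFPRT} C. Bardos, U. Frisch, W. Pauls, S. S. Ray, E. S. Titi, \emph{Entire solutions of hydrodynamical equations with exponential dissipation}, Comm. Math. Phys. 293 (2010).
\bibitem[Bo]{Bo} J. P. Boyd, \emph{The Blasius function in the complex plane}, Experiment. Math. 8 (1999).
\bibitem[CKN]{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982).
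\bibitem[CGZ]{CGZ} J.-Y. Chemin, I. Gallagher, P. Zhang, \emph{On the radius of analyticity of solutions to semi-linear parabolic systems}, arXiv:2004.03908.
\bibitem[CLNZ]{CLNZ} K. Chen, H. Li, Q.-H. Nguyen, P. Zhang, \emph{Failure of analyticity-radius growth in energy-canceling fluid models}, arXiv:2609.05023.
\bibitem[CQX]{CQX} W. Chen, Z. Qian, S. Xi, \emph{High order asymptotic expansion at infinity for strong solutions to incompressible Navier-Stokes equations}, arXiv:2607.22146.
\bibitem[ESS1]{ESS1} L. Escauriaza, G. Seregin, V. \v Sver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. 169 (2003).
\bibitem[ESS2]{ESS2} L. Escauriaza, G. Seregin, V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003).
\bibitem[FS]{FS} C. Foias, J.-C. Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier-Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. 33 (1984).
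\bibitem[FT]{FT} C. Foias, R. Temam, \emph{Gevrey class regularity for the solutions of the Navier-Stokes equations}, J. Funct. Anal. 87 (1989).
\bibitem[GW]{GW} Th. Gallay, C. E. Wayne, \emph{Long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^3$}, arXiv:math/0102198.
\bibitem[GK]{GK} Z. Gruji\'c, I. Kukavica, \emph{Space analyticity for the Navier-Stokes and related equations with initial data in $L^p$}, J. Funct. Anal. 152 (1998).
\bibitem[HS]{HS} I. Herbst, E. Skibsted, \emph{Analyticity estimates for the Navier-Stokes equations}, arXiv:0907.4351.
\bibitem[Ka]{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984).
\bibitem[LR]{LR} C. Laurent, L. Rosier, \emph{Exact controllability of semilinear heat equations in spaces of analytic functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).
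\bibitem[Le]{Le} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).
\bibitem[LS]{LS} D. Li, Ya. G. Sinai, \emph{Blow ups of complex solutions of the 3D Navier-Stokes system and renormalization group method}, J. Eur. Math. Soc. 10 (2008).
\bibitem[LZ]{LZ} D. Li, P. Zhang, \emph{On the refined analyticity radius of 3-D generalized Navier-Stokes equations}, arXiv:2406.10865.
\bibitem[Ni]{Ni} L. Nirenberg, \emph{An abstract form of the nonlinear Cauchy-Kowalewski theorem}, J. Differential Geom. 6 (1972).
\bibitem[PS]{PS} P. Pol\'a\v cik, V. \v Sver\'ak, \emph{Zeros of complex caloric functions and singularities of complex viscous Burgers equation}, J. Reine Angew. Math. 616 (2008).
\bibitem[Ra]{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem[Sc]{Sc} M. E. Schonbek, \emph{Lower bounds of rates of decay for solutions to the Navier-Stokes equations}, J. Amer. Math. Soc. 4 (1991).
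\end{thebibliography}
\end{document}
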